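\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\LP}{LP}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\title{Demand-Robust Facility Location: At and Just Above Factor Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In demand-robust facility location, some facilities are opened in
advance, an adversary then picks one of a list of demand scenarios, and
more facilities may be opened at new prices.  The goal is to minimize
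the total cost in the worst scenario.  Dhamdhere, Goyal, Ravi, and Singh
introduced the problem in 2005 and gave a $5$-approximation.  We give a
deterministic $3$-approximation when the first-stage opening costs are
equal, or within a factor three of one another.  This is optimal unless
$\mathrm P=\mathrm{NP}$.  For arbitrary opening costs we obtain factor
$13/4$, and we prove that factor $3$ is out of reach: for an absolute
constant $\eta>0$, approximation within $3+\eta$ is NP-hard.  As a
special case of our rounding, every fractional facility location
solution has an integral counterpart in which the opening cost and the
distance of each individual client grow by a factor of at most $13/4$.
The classical filtering method gives factor $4$.
\end{abstract}

\section{Introduction}

Facilities often have to be built before the demand is known.  The
demand-robust model of Dhamdhere, Goyal, Ravi, and Singh \cite{DGRS05}
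describes this situation without assuming a probability distribution.
The input consists of facilities and clients in a metric space, and a
list of scenarios, each of which specifies the demands of the clients.
We first open some facilities at their first-stage costs.  One scenario
is then revealed.  We may open further facilities at the costs of that
scenario, and we must connect its clients to open facilities.  The
objective is the largest total cost over the scenarios.  If second-stage
openings are prohibitively expensive, this is facility location with a
min-max objective over groups of clients.

Dhamdhere et al.\ gave a $5$-approximation, which to our knowledge has
not been improved.  The randomized roundings that give small factors for
ordinary and stochastic facility location do not help directly.  They
bound the expected cost of each scenario, whereas the adversary chooses
a scenario after seeing the first-stage facilities.  The standard
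deterministic tool is the filtering method of Lin and Vitter \cite{LV92}
and Shmoys, Tardos, and Aardal \cite{STA97}.  Even with a single stage,
it loses a factor $4$ in the opening cost and in each client's distance.
For a single stage with equal opening costs, Harris, Li, Pensyl,
Srinivasan, and Trinh \cite{HLPST19} reduced this loss to $3$.  The usual
reduction for $k$-supplier \cite{HS86} excludes any approximation factor
below $3$.  It is natural to ask whether $3$ is the right answer for the
two-stage problem, and whether the answer depends on the opening costs.

\paragraph{Our contributions.}
The answer does depend on the opening costs.

\emph{The threshold for comparable costs.}
If the first-stage costs are within a factor three of one another, we
attain factor exactly $3$.  The second-stage costs and the demands may be
arbitrary.

\emph{Arbitrary costs.}
In general we attain factor $13/4$, and we show that the problem is
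NP-hard to approximate within some factor strictly larger than $3$.
We do not determine the threshold in this case; it lies in the interval
$(3,13/4]$.

\emph{Rounding scenario by scenario.}
Our first-stage rounding sees only the metric, the first-stage costs,
and the fractional first-stage openings.  Its guarantee holds with
certainty, and for all scenarios at once.

\subsection{Results}

All input numbers are rational, and the scenarios are listed explicitly.
We write $\OPT$ for the optimum and $\LP$ for the value of the natural
relaxation \eqref{eq:lp}.  The first-stage costs $f_i$ are
\emph{comparable} if $\max_if_i\le3\min_if_i$.

\begin{theorem}[The threshold for comparable costs]
\label{thm:three}
For demand-robust facility location with comparable first-stage costs,
a deterministic polynomial-time algorithm finds a solution of cost at
most $3\LP$.  For every $\varepsilon>0$, approximation within
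$3-\varepsilon$ is NP-hard, even with equal first-stage costs and one
client per scenario.
\end{theorem}

The hardness part is a standard reduction; the algorithm is the new part.

\begin{theorem}[Arbitrary costs]
\label{thm:general}
For demand-robust facility location with arbitrary nonnegative costs, a
deterministic polynomial-time algorithm finds a solution of cost at most
$\frac{13}{4}\LP$.
\end{theorem}

\begin{theorem}[Arbitrary costs are strictly harder]
\label{thm:hard}
There is an absolute constant $\eta>0$ such that approximating
demand-robust facility location within $3+\eta$ is NP-hard.  This holds
with unit demands and with second-stage costs that are a common multiple
of the first-stage costs.  It also holds if second-stage openings are
forbidden.
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lccc@{}}
\toprule
Setting & Previous factor & New factor & NP-hard factor\\
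\midrule
Two stages, comparable costs & $5$ \cite{DGRS05} & $3$ & $3-\varepsilon$\\
Two stages, arbitrary costs & $5$ \cite{DGRS05} & $13/4$ & $3+\eta$\\
First stage only, arbitrary costs & $4$ \cite{STA97} & $13/4$ & $3+\eta$\\
\bottomrule
\end{tabular}
\caption{Approximation factors for facility location with a worst-case
objective over listed scenarios.  The factor $4$ is obtained by applying
filtering to the relaxation.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} collects these bounds.  The algorithm in its
last row comes from the following special case of our first-stage
rounding.

\begin{corollary}[A bound for every client]
\label{cor:single}
Let $0\le x_{ij}\le y_i\le1$, with $\sum_ix_{ij}=1$ for every client $j$.
For arbitrary opening costs $f_i\ge0$, a deterministic polynomial-time
algorithm finds a set $S$ of facilities with
\[
 \sum_{i\in S}f_i\le\frac{13}4\sum_if_iy_i,
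 \qquad
 \min_{i\in S}d(i,j)\le\frac{13}4\sum_ix_{ij}d(i,j)
 \quad\text{for every client }j.
\]
\end{corollary}

\paragraph{Techniques.}
Filtering fixes a ball around each client and opens the cheapest
facility in it.  We let the ball depend on the facility.  If a client
must be served within distance $R$, it may propose a facility at distance
$d$ and pay for it with the fractional opening cost inside radius
$(R-d)/2$.  A closer facility thus has a larger ball to pay for it.  With
equal costs the nearest facility is always the best proposal, and this
is the method of Harris et al.\ \cite{HLPST19}.  With unequal costs it
can be far too expensive.  Our main lemma finds two nested balls by an
averaging argument, and shows that either the cheapest facility of the
inner ball or the cheapest facility of the surrounding annulus can be
paid for.

The second issue is a client whose fractional assignment uses both
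stages.  A common approach gives the client entirely to one stage
\cite{SS06}, which increases the factor.  We instead prove a distance
bound for every partial first-stage assignment, and pass the resulting
distance to the second stage as a penalty.  This requires a rounding
that loses nothing on penalties.  The iterative rounding of Byrka, Guo,
Hu, Li, Wan, and Wang \cite{BGH26} has this property.  We use it in the
deterministic form of Hajiaghayi, Mahdian, and Mirrokni \cite{HMM26},
which opens one facility at a time so as to control a potential function.

The hardness proof combines set cover with hypergraph vertex cover.  A
hidden vertex cover lets the optimum serve one client of each scenario at
distance zero, a saving that an algorithm cannot reproduce.

\subsection{Related work}

\paragraph{Stochastic facility location.}
Shmoys and Swamy \cite{SS06} round two-stage fractional solutions by
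dividing the clients between the stages.  Byrka and Srinivasan
\cite{BS18} bound the expected cost of each scenario by a factor below
$2.5$, and also describe a deterministic per-scenario algorithm based on
such a division.  The hardness in Theorem~\ref{thm:three} shows that a
factor below $3$ cannot hold with certainty.  Roundings with a guarantee
for every scenario are also an input to the framework of Linhares and
Swamy \cite{LS19} for distributionally robust optimization.

\paragraph{Min-max and fair location problems.}
Gupta, Moondra, and Singh \cite{GMS23} obtain factor $4$ for opening cost
plus an $L_p$ norm of group distances.  Corollary~\ref{cor:single} rounds
a fractional solution with loss $13/4$ for every monotone norm.  With a
hard bound on the number of facilities, Anthony, Goyal, Gupta, and
Nagarajan \cite{AGGN10} give a logarithmic approximation for the min-max
objective.  Implicitly specified scenario families \cite{FJMM07} raise
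the separate problem of solving the relaxation, which we do not address.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the relaxation and outlines the
algorithm.  Sections~\ref{sec:first} and~\ref{sec:second} round the two
stages, and Section~\ref{sec:combine} joins them.
Section~\ref{sec:hard} contains the hardness proofs.  The appendix
derives the form of set-cover hardness that they use.

\section{Preliminaries and an outline of the algorithm}
\label{sec:prelim}

\paragraph{The problem.}
The facilities $\F$ and the clients $\C$ are points of a metric space
with distance $d$; several may occupy the same point.  Facility $i$ has
first-stage cost $f_i\ge0$.  A scenario $A$ consists of a set
$\C_A\subseteq\C$, demands $w^A_j>0$ for $j\in\C_A$, and second-stage
costs $f^A_i\ge0$.  The model of \cite{DGRS05} is the case
$f^A_i=\sigma_Af_i$.  A solution consists of a set $S_0\subseteq\F$ and a
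set $S_A\subseteq\F$ for each scenario.  Its cost is
\[
 f(S_0)+\max_A\Bigl\{f^A(S_A)+\sum_{j\in\C_A}w^A_j\,d(j,S_0\cup S_A)\Bigr\}.
\]
Here $f(S)=\sum_{i\in S}f_i$ and $d(j,S)=\min_{i\in S}d(i,j)$, with
$d(j,\varnothing)=\infty$.  We write $(a)_+=\max\{a,0\}$.

\paragraph{The relaxation.}
There are first-stage variables $y\in[0,1]^\F$, second-stage variables
$y^A\in[0,1]^\F$, and assignment variables $x^A_{ij}$.  The relaxation is
\begin{equation}
\label{eq:lp}
 \min\quad f\cdot y+\max_A\Bigl\{f^A\cdot y^A+
       \sum_{j\in\C_A}w^A_j\sum_ix^A_{ij}d(i,j)\Bigr\}
\end{equation}
subject to the following constraints for every scenario $A$:
\begin{equation}
\label{eq:recourse}
 \sum_ix^A_{ij}=1,\qquad 0\le x^A_{ij}\le y_i+y^A_i
 \qquad(i\in\F,\ j\in\C_A).
\end{equation}
One extra variable for the maximum makes this a linear program of
polynomial size.

\paragraph{Partial assignments.}
For $z\in[0,1]^\F$, a \emph{partial assignment under $z$} is a vector $u$
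with $0\le u_i\le z_i$ whose \emph{mass} $|u|=\sum_iu_i$ is at most one.
Its cost for client $j$ is
\[
                 V_j(u)=\sum_iu_i\,d(i,j).
\]

\paragraph{Parameters.}
We treat both cost regimes together by setting
\begin{equation}
\label{eq:parameters}
 (\rho,\theta)=
 \begin{cases}
 (3,\ 1/3)&\text{for comparable first-stage costs},\\
 (13/4,\ 5/13)&\text{otherwise}.
 \end{cases}
\end{equation}
In both cases $\theta=1-2/\rho$ and $\theta\ge1/3\ge1/\rho$.

\paragraph{Two steps.}
After solving the relaxation, the algorithm proceeds as follows.
\begin{enumerate}
\item \emph{First stage.}  Round $y$ to a set $S_0$ of cost at most
$\rho\,f\cdot y$.  Every partial assignment of mass greater than $\theta$
then yields a bound on the distance to $S_0$.
\item \emph{Second stage.}  In each scenario $A$, multiply $y^A$ by
$\rho/2$ and round it, allowing client $j$ to pay $d(j,S_0)$ in place of
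using a new facility.
\end{enumerate}
After the scaling, a client of first-stage mass $t>\theta$ lacks
$(\rho/2)(t-\theta)$ units of second-stage assignment.  The distance
bound of the first step is inversely proportional to this amount, so the
product of the two is bounded by $\rho$ times the cost of the client's
first-stage assignment.

\section{First stage: a distance bound for every client}
\label{sec:first}

This section uses no information about the scenarios.

\begin{theorem}[First-stage rounding]
\label{thm:first}
Given $y\in[0,1]^\F$, a deterministic polynomial-time algorithm finds a
set $S_0$ with $f(S_0)\le\rho\,f\cdot y$ such that
\begin{equation}
\label{eq:first}
                  d(j,S_0)\le\frac{2V_j(u)}{|u|-\theta}
\end{equation}
for every client $j$ and every partial assignment $u$ under $y$ with
$|u|>\theta$.
\end{theorem}

If $\sum_iy_i\le\theta$, the empty set satisfies the theorem.  For the
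rest of the section assume $\sum_iy_i>\theta$.

\subsection{Targets and affordable facilities}

The \emph{target} $R_j$ of client $j$ is the least value of the right
side of \eqref{eq:first}.  To compute it, note that a cheapest partial
assignment of mass $t$ takes facilities in order of distance from $j$.
Its cost is continuous and piecewise linear in $t$.  The ratio in
\eqref{eq:first} is monotone on each piece, and nonincreasing on the
piece just to the right of $\theta$.  The minimum is therefore attained
at a breakpoint or at $t=\min\{1,\sum_iy_i\}$, and one scan finds it.

Let $B_j(s)=\{h\in\F:d(h,j)\le s\}$, and let
$W_j(s)=\sum_{h\in B_j(s)}f_hy_h$ be the fractional opening cost of this
ball.

\begin{definition}[Affordable facility]
Facility $i$ is \emph{affordable} for client $j$ if $d(i,j)\le R_j$ and
\begin{equation}
\label{eq:affordable}
             f_i\le\rho\,W_j\Bigl(\frac{R_j-d(i,j)}2\Bigr).
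\end{equation}
\end{definition}

The facility need not lie in the ball that pays for it.

\subsection{The choice of two radii}

Fix a client $j$ with $R_j>0$ and a partial assignment $u$ attaining its
target.  Put $\delta_i=d(i,j)/R_j$.  For $r\in[0,1/3]$ we have
$r\le(1-r)/2$, and we define the \emph{inner mass} and the \emph{outer
mass} by
\[
 N(r)=\sum_{i:\ \delta_i\le r}u_i,\qquad
 M(r)=\sum_{i:\ r<\delta_i\le(1-r)/2}u_i .
\]

\begin{lemma}[Two radii]
\label{lem:radii}
There is an $r\in[0,1/3]$ with $N(r)>0$ and $3N(r)+M(r)\ge3\theta$.
\end{lemma}

\begin{proof}
Write $G(r)=3N(r)+M(r)$.  Facility $i$ contributes
$u_i\bigl(2\cdot\mathbf 1[\delta_i\le r]+\mathbf 1[r\le1-2\delta_i]\bigr)$
to $G(r)$.  For every $\delta\ge0$,
\[
 \int_0^{1/3}\bigl(2\cdot\mathbf 1[\delta\le r]
                +\mathbf 1[r\le1-2\delta]\bigr)\,dr
 =2(\tfrac13-\delta)_++\min\{\tfrac13,(1-2\delta)_+\}
 =(1-2\delta)_+ .
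\]
Since $u$ attains the target, it follows that
\begin{equation}
\label{eq:average}
 \int_0^{1/3}G(r)\,dr=\sum_iu_i(1-2\delta_i)_+
       \ge|u|-\frac{2V_j(u)}{R_j}=\theta .
\end{equation}

Let $r_0=\min\{\delta_i:u_i>0\}$.  Suppose first that $r_0\ge1/3$.  The
sum in \eqref{eq:average} is then at most $1/3\le\theta$, so equality
holds.  This forces $|u|=1$ and $\delta_i=1/3$ on the support of $u$.
Hence $N(1/3)=1$, and $r=1/3$ works.

Now suppose that $r_0<1/3$.  For $r<r_0$ we have $N(r)=0$, so
$G(r)\le1\le3\theta$.  By \eqref{eq:average}, the integral of $G$ over
$[r_0,1/3]$ is at least $3\theta(1/3-r_0)$.  Some $r$ in this interval
therefore has $G(r)\ge3\theta$, and $N(r)>0$ because $r\ge r_0$.
\end{proof}

\begin{lemma}[An affordable facility exists]
\label{lem:affordable}
Every client has an affordable facility.
\end{lemma}

\begin{proof}
Let $u$ attain the target of client $j$.  If $R_j=0$, the support of $u$
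lies at distance zero from $j$.  Its cheapest facility $i$ satisfies
$W_j(0)\ge|u|f_i\ge f_i/\rho$ and is affordable.

Assume $R_j>0$.  Take $r$ from Lemma~\ref{lem:radii}, and write $N=N(r)$
and $M=M(r)$.  Within the support of $u$, let $a$ be a cheapest facility
with $\delta_a\le r$.  If $M>0$, let $c$ be a cheapest facility in this
support with $r<\delta_c\le(1-r)/2$; otherwise read $Mf_c$ as zero.  Both
facilities are within distance $R_j$ of $j$.

The ball in \eqref{eq:affordable} for $a$ has radius at least
$R_j(1-r)/2$.  The ball for $c$ has radius at least
$R_j(1+r)/4\ge R_jr$.  Since $u\le y$,
\begin{equation}
\label{eq:two-balls}
 W_j\Bigl(\frac{R_j-d(a,j)}2\Bigr)\ge Nf_a+Mf_c,\qquad
 W_j\Bigl(\frac{R_j-d(c,j)}2\Bigr)\ge Nf_a .
\end{equation}

\paragraph{Comparable costs.}
Here $\rho=3$, $Mf_c\ge Mf_a/3$, and $3N+M\ge1$.  Thus
$\rho(Nf_a+Mf_c)\ge(3N+M)f_a\ge f_a$, and $a$ is affordable.

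\paragraph{Arbitrary costs.}
Here $\rho=13/4$ and $3N+M\ge15/13$.  If $M>0$ and $f_c\le\rho Nf_a$,
then $c$ is affordable by \eqref{eq:two-balls}.  Otherwise
$Mf_c\ge\rho MNf_a$, so
\[
             \rho(Nf_a+Mf_c)\ge\rho N(1+\rho M)\,f_a .
\]
It suffices to show that $\rho N(1+\rho M)\ge1$, for then $a$ is
affordable.  Put $\nu=13N$.  From $N+M\le1$ and $3N+M\ge15/13$ we get
$\nu\ge1$.  If $\nu\ge4$, then already $\rho N\ge1$.  If $1\le\nu\le4$,
then $13M\ge15-3\nu$ gives
\[
 \rho N(1+\rho M)\ge\frac\nu4\Bigl(1+\frac{15-3\nu}4\Bigr)
   =1+\frac{(\nu-1)(16-3\nu)}{16}\ge1 .\qedhere
\]
\end{proof}

The constant $13/4$ cannot be lowered in this lemma.  Place mass $1/13$
on a facility of cost $4$ at the client, and mass $12/13$ on a facility
of cost $1$ at distance one.  For $3\le\rho<13/4$ and $\theta=1-2/\rho$,
the target is $12\rho/13<3$.  The balls for the two facilities have
fractional costs at most $16/13$ and $4/13$, so neither is affordable.

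\subsection{The algorithm and its analysis}

The selection rule below follows \cite{HLPST19}, with an affordable
facility in place of the nearest one.

\begin{algorithm}[First-stage rounding]\leavevmode
\begin{enumerate}
\item For each client $j$, compute $R_j$ and find an affordable facility
$i_j$ by testing \eqref{eq:affordable}.  Put $\kappa_j=d(i_j,j)$ and
$s_j=(R_j-\kappa_j)/2$.
\item Scan the clients in nondecreasing order of $s_j+\kappa_j$.  Select
$j$ if $B_j(s_j)$ is disjoint from the balls of all previously selected
clients.
\item Return $S_0=\{i_j:j\text{ is selected}\}$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Step~1 succeeds by Lemma~\ref{lem:affordable}, and all steps take
polynomial time.  The selected balls are disjoint, so
\[
 f(S_0)\le\rho\sum_{j\text{ selected}}W_j(s_j)\le\rho\,f\cdot y .
\]
A selected client has $d(j,S_0)\le\kappa_j\le R_j$.  If $j$ is not
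selected, its ball meets the ball of a selected client $k$ with
$s_k+\kappa_k\le s_j+\kappa_j$.  Then
\[
 d(j,i_k)\le s_j+s_k+\kappa_k\le2s_j+\kappa_j=R_j .
\]
Every client is therefore within its target, which is \eqref{eq:first}.
\end{proof}

\section{Second stage: rounding with penalties}
\label{sec:second}

In the second stage, each client can fall back on a first-stage facility.
We treat the distance to that facility as a penalty.

\begin{theorem}[Rounding with penalties]
\label{thm:second}
Let $z\in[0,1]^\F$.  Let the facilities have costs $g_i\ge0$, and let the
clients have weights $w_j\ge0$ and finite penalties $b_j\ge0$.  A
deterministic polynomial-time algorithm finds a set $O$ such that, for
any partial assignments $u^j$ under $z$,
\[
 g(O)+\sum_jw_j\min\{b_j,d(j,O)\}
 \le g\cdot z+\sum_jw_j\bigl\{2V_j(u^j)+(1-|u^j|)b_j\bigr\}.
\]
If $\sum_iz_i\ge1$, then $O$ is nonempty.
\end{theorem}

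The random process and its factor $2$ are due to Byrka et al.\
\cite{BGH26}.  From \cite{HMM26} we take the deterministic choice of each
opening, the division of the weights in Lemma~\ref{lem:drift}, and the
last step of the algorithm.  The method is not new.  We give the proof
because the coefficient one on the penalties is essential for us.

\subsection{The potential and the random step}

The state consists of a set $O$, initially empty, and the current values
of $z$ and of the penalties.  Put $Z=\sum_iz_i$ and define
\[
 \phi_j=\min_u\bigl\{2V_j(u)+(1-|u|)b_j\bigr\},\qquad
 \Phi=g(O)+g\cdot z+\sum_jw_j\phi_j ,
\]
where $u$ ranges over the partial assignments under the current $z$.  To
evaluate $\phi_j$, take the facilities with $2d(i,j)<b_j$ in order of
distance, up to mass one.  The initial value of $\Phi$ is at most the
right side in Theorem~\ref{thm:second}.

Suppose that $Z\ge1$, and ignore the facilities with $z_i=0$.  For each
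facility $i$, list the facilities by distance from $i$, with $i$ first.
Let $q_{hi}\in[0,1]$ be the fraction of $z_h$ that lies in the first unit
of mass of this list.  Let $r_i$ be the largest distance $d(h,i)$ with
$q_{hi}>0$.  Then
\begin{equation}
\label{eq:q}
 q_{ii}=1,\qquad\sum_hz_hq_{hi}=1,\qquad
 q_{hi}>0\Rightarrow d(h,i)\le r_i,\qquad
 q_{hi}<1\Rightarrow d(h,i)\ge r_i .
\end{equation}

The \emph{step} $(h,\tau)$ adds $h$ to $O$, replaces every $b_j$ by
$\min\{b_j,d(h,j)\}$, and sets $z_i=0$ for every $i$ with $q_{hi}>\tau$.
In the random step, $h$ is chosen with probability $z_h/Z$, and $\tau$ is
independent and uniform in $[0,1)$.  By \eqref{eq:q}, facility $i$ is
opened with probability $z_i/Z$, and its variable is set to zero with
probability $1/Z$.  Hence $g(O)+g\cdot z$ is unchanged in expectation.

\subsection{The effect on one client}

\begin{lemma}[One step]
\label{lem:drift}
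The random step does not increase the expectation of any $\phi_j$.
\end{lemma}

\begin{proof}
Fix $j$ and drop it from the notation, writing $d_i=d(i,j)$.  Let $u$
attain $\phi$, with mass $t$ and cost $V$.  Put $b^h=\min\{b,d_h\}$, and
let $\phi^h$ be the expected new potential given $h$.  We must show that
$\sum_hz_h(\phi^h-\phi)\le0$.

After the step we may use the zero assignment, or the restriction of $u$
to the surviving facilities.  These choices give
\begin{equation}
\label{eq:two-bounds}
 \phi^h\le d_h,\qquad
 \phi^h\le\phi+\sum_iu_iq_{hi}(b^h-2d_i),
\end{equation}
where the second bound uses $b^h\le b$.  We apply the first bound with
weight $u_h$ and the second with weight $z_h-u_h\ge0$.  The first
contributes
\begin{equation}
\label{eq:part-one}
          \sum_hu_h(d_h-\phi)=V-2tV-t(1-t)b .
\end{equation}

For the second, fix $i$ and put $e_i=\sum_hu_h(1-q_{hi})\ge0$.  By
\eqref{eq:q}, $\sum_h(z_h-u_h)q_{hi}=(1-t)+e_i$.  Whenever $q_{hi}>0$ we
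have $b^h\le\min\{b,d_i+r_i\}$.  Consequently
\[
 \sum_h(z_h-u_h)q_{hi}(b^h-2d_i)\le(1-t)(b-2d_i)+e_i(r_i-d_i).
\]
Whenever $q_{hi}<1$ we have $r_i\le d(h,i)\le d_h+d_i$.  Therefore
$e_i(r_i-d_i)\le\sum_hu_h(1-q_{hi})d_h\le V$.  Multiplying by $u_i$ and
summing, the second bound in \eqref{eq:two-bounds} contributes at most
\[
                 t(1-t)b-2(1-t)V+tV .
\]
Together with \eqref{eq:part-one}, the total is at most $-(1-t)V\le0$.
\end{proof}

\subsection{The algorithm and its analysis}

\begin{algorithm}[Rounding with penalties]\leavevmode
\begin{enumerate}
\item While $Z\ge1$, compute the coefficients $q_{hi}$ and perform a step
$(h,\tau)$, with $z_h>0$ and $\tau\in[0,1)$, that minimizes the new value
of $\Phi$.
\item Return the best of $O$ and the sets $O\cup\{i\}$ with $z_i>0$, as
measured by the left side in Theorem~\ref{thm:second}.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
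For each $h$, the value of $\tau$ produces at most $|\F|+1$ different
states.  Every step sets $z_h$ to zero, so there are at most $|\F|$
steps.  Each variable has its initial value or is zero, so the numbers
stay of polynomial size.  Thus the running time is polynomial.  If
initially $Z\ge1$, at least one facility is opened.

By Lemma~\ref{lem:drift}, the random step does not increase $\Phi$ in
expectation, so the best step does not increase it.  When $Z<1$, consider
opening one more facility, $i$ with probability $z_i$, or none with
probability $1-Z$.  The current penalties include the distances to $O$.
For every partial assignment $u$, client $j$ pays in expectation
\[
 b_j-\sum_iz_i\bigl(b_j-d(i,j)\bigr)_+
 \le b_j-\sum_iu_i\bigl(b_j-d(i,j)\bigr)=V_j(u)+(1-|u|)b_j .
\]
Its expected payment is therefore at most $\phi_j$.  The expected total
cost is at most $\Phi$, and so is the cost of the best candidate.
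\end{proof}

\section{Combining the two stages}
\label{sec:combine}

\begin{theorem}[Rounding scenario by scenario]
\label{thm:local}
Let $S_0$ be the set obtained from $y$ by Theorem~\ref{thm:first}.  Given
any scenario $A$ and any $(x^A,y^A)$ satisfying \eqref{eq:recourse}, a
deterministic polynomial-time algorithm finds a set $S_A$ with
\[
 f^A(S_A)+\sum_{j\in\C_A}w^A_j\,d(j,S_0\cup S_A)
 \le\frac\rho2\,f^A\cdot y^A
     +\rho\sum_{j\in\C_A}w^A_j\sum_ix^A_{ij}d(i,j).
\]
\end{theorem}

\begin{proof}
Let $S_A$ be the output of Theorem~\ref{thm:second} for the clients
$\C_A$, the costs $f^A$, the weights $w^A$, and
\[
        z_i=\min\{1,(\rho/2)y^A_i\},\qquad b_j=d(j,S_0).
\]
If $S_0$ is empty, let $b_j$ be the largest distance in the instance.

Fix $j\in\C_A$ and divide its assignment between the stages:
$p_i=\min\{x^A_{ij},y_i\}$ and $p'_i=x^A_{ij}-p_i$.  Then $p\le y$,
$p'\le y^A$, and $|p|+|p'|=1$.  We exhibit a partial assignment $u$ under
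$z$ such that
\begin{equation}
\label{eq:combine}
       2V_j(u)+(1-|u|)b_j\le\rho V_j(p')+\rho V_j(p).
\end{equation}

If $|p|\le\theta$, then $|p'|\ge2/\rho$.  Take $u=p'/|p'|$.  It has mass
one and satisfies $u\le(\rho/2)p'$.  Hence $u\le z$, and
\eqref{eq:combine} holds.

If $|p|>\theta$, take $u=(\rho/2)p'$.  Since $\theta=1-2/\rho$,
\[
                1-|u|=\frac\rho2\,(|p|-\theta)>0 .
\]
In particular $u\le z$.  By \eqref{eq:first} applied to $p$, the set
$S_0$ is nonempty and $(1-|u|)b_j\le\rho V_j(p)$.  Also
$2V_j(u)=\rho V_j(p')$, which gives \eqref{eq:combine}.

It remains to check that $\min\{b_j,d(j,S_A)\}=d(j,S_0\cup S_A)$.  This
is immediate if $S_0$ is nonempty.  Otherwise $j$ is in the first case,
so $\sum_iz_i\ge1$.  Then $S_A$ is nonempty and $d(j,S_A)\le b_j$.
Theorem~\ref{thm:second} and \eqref{eq:combine} now give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} and of the upper bound
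in Theorem~\ref{thm:three}]
Solve \eqref{eq:lp}, round $y$ by Theorem~\ref{thm:first}, and apply
Theorem~\ref{thm:local} to each scenario.  The first-stage cost and the
cost of every scenario grow by a factor of at most $\rho$.  The solution
therefore costs at most $\rho\LP$, with $\rho$ as in
\eqref{eq:parameters}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
Apply Theorem~\ref{thm:first} with $u_i=x_{ij}$.  Then $|u|=1$ and
$2/(|u|-\theta)=\rho\le13/4$.
\end{proof}

\section{Proof of the hardness results}
\label{sec:hard}

\subsection{Two known reductions}

A set system is \emph{$B$-bounded} if every set has at most $B$ elements
and every element lies in at least one and at most $B$ sets.  The next
statement follows from the reduction of Lund and Yannakakis \cite{LY94};
Appendix~\ref{app:setcover} derives it in this form.

\begin{lemma}[Bounded set cover]
\label{lem:setcover}
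For every $\Gamma\ge1$ there are an integer $B$ and a polynomial-time map
from 3-CNF formulas to pairs consisting of a $B$-bounded set system and
an integer $k\ge1$, with the following properties.  If the formula is
satisfiable, there is a cover by at most $k$ sets.  If it is not, every
cover has more than $\Gamma k$ sets.
\end{lemma}

\begin{theorem}[Dinur, Guruswami, Khot, and Regev \cite{DGKR05}]
\label{thm:dgkr}
For every integer $L\ge3$ and every $\delta>0$ there is a polynomial-time
map from 3-CNF formulas to $L$-uniform hypergraphs, with positive
rational vertex weights of sum one, that has the following properties.
If the formula is satisfiable, some vertex set of weight at most
$1/(L-1)+\delta$ meets every edge.  If it is not, every vertex set of
weight greater than $\delta$ contains an edge.
\end{theorem}

The \emph{block} of a set system has a client for each element and a
\emph{set facility} for each set.  Distances are shortest-path distances
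in the bipartite incidence graph, truncated at $3$.  A client is thus at
distance $1$ from the sets containing it and at distance $3$ from the
other sets.  When an instance has several blocks, points in different
blocks are at distance $3$.  This is a metric.

\subsection{Equal costs}

\begin{proof}[Proof of the hardness in Theorem~\ref{thm:three}]
Fix a rational $\xi\in(0,1)$, and take the block of the system from
Lemma~\ref{lem:setcover} with $\Gamma=3/\xi$.  Each facility costs
$\xi/k$ in the first stage and $3$ in the second.  Each client, with unit
demand, forms its own scenario.

A cover by $k$ sets gives a solution of cost at most $1+\xi$.  If the
formula is unsatisfiable, then either $S_0$ is a cover and costs more
than $3$, or the scenario of an uncovered element costs at least $3$.
The ratio $3/(1+\xi)$ tends to $3$ as $\xi\to0$.
\end{proof}

\subsection{Arbitrary costs}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
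Let $B$ be the constant of Lemma~\ref{lem:setcover} for $\Gamma=24$, and
put
\[
          L=96B^3+1,\qquad \zeta=\frac2{L-1}=\frac1{48B^3}.
\]
From one formula we construct three objects:
\begin{itemize}
\item a $B$-bounded set system on a universe $U$ of size $n$, with
parameter $k$, by Lemma~\ref{lem:setcover} with $\Gamma=24$;
\item a second set system, with parameter $k'$, by the same lemma with
$\Gamma=12L$;
\item an $L$-uniform hypergraph with vertex weights $\pi_v$, by
Theorem~\ref{thm:dgkr} with $\delta=\zeta/2$.
\end{itemize}

\paragraph{The instance.}
For each vertex $v$ of the hypergraph, create a block of the first
system, and call its clients $(v,e)$ for $e\in U$.  Its set facilities
have first-stage cost $\pi_v/(4k)$.  At the location of each client
$(v,e)$, add a \emph{private facility} of first-stage cost
$\pi_v/(4\zeta n)$.  For each edge $Q$ and each $e\in U$, create the
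scenario $\{(v,e):v\in Q\}$.

Add one block of the second system, with facilities of first-stage cost
$1/(4k')$.  Replace each of its clients by $L-1$ clients at the same
point, which together form a scenario.  The purpose of this block is to
limit what a good solution can spend in the first stage.

All demands are one.  The second-stage costs are $\sigma f_i$, where
$\sigma=3L/\min_if_i$.  The instance has polynomial size.

\paragraph{A satisfiable formula.}
Open a cover by at most $k$ sets in every block of the first system.
Open a cover by at most $k'$ sets in the last block.  Take a vertex cover
of weight at most $1/(L-1)+\zeta/2=\zeta$, and open all private
facilities in the blocks of its vertices.  Each of these three purchases
costs at most $1/4$.  Every client is within distance one of an open
facility, and each scenario $\{(v,e):v\in Q\}$ has a client at distance
zero.  Every scenario therefore costs at most $L-1$, and
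\begin{equation}
\label{eq:yes}
                        \OPT\le L-\tfrac14 .
\end{equation}

\paragraph{An unsatisfiable formula.}
Suppose that some solution costs less than $3L$.  It opens no facility in
the second stage.  A cover of the second system would cost more than
$12Lk'/(4k')=3L$, so some element of that system is uncovered, and its
scenario costs $3(L-1)$.  Hence $f(S_0)<3$.

Let $a_v$ and $c_v$ be the numbers of open set facilities and open
private facilities in the block of $v$.  The bound $f(S_0)<3$ gives
\begin{equation}
\label{eq:budget}
       \sum_v\pi_va_v<12k,\qquad \sum_v\pi_vc_v<12\zeta n .
\end{equation}
Call a client \emph{far} if its distance to $S_0$ is $3$.  Let $k^*$ be
the size of a smallest cover of the first system, so that $k^*>24k$ and
$k^*\ge n/B$.  The open sets in the block of $v$ leave at least $k^*-a_v$
elements uncovered, because one more set per uncovered element completes
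a cover.  An uncovered client is far unless an open private facility is
within distance two of it.  A private facility is within distance two of
at most $1+B(B-1)\le B^2$ clients.  The block of $v$ thus has at least
$k^*-a_v-B^2c_v$ far clients.  By \eqref{eq:budget},
\[
 \sum_v\pi_v\,\bigl|\{e:(v,e)\text{ is far}\}\bigr|
 >k^*-12k-12B^2\zeta n
 >\frac{k^*}2-\frac n{4B}\ge\frac n{4B}.
\]
Consequently there is an element $e$ for which the set
$\{v:(v,e)\text{ is far}\}$ has weight greater than $1/(4B)>\zeta/2$.
This set contains an edge $Q$.  All $L$ clients of the scenario
$\{(v,e):v\in Q\}$ are far, so this scenario costs $3L$, a contradiction.
Hence $\OPT\ge3L$.

\paragraph{The gap.}
Comparing with \eqref{eq:yes}, the ratio between the two cases is at
least
\[
        \frac{3L}{L-1/4}=3+\frac3{4L-1}>3+\frac1{2L}.
\]
We may take $\eta=1/(2L)$.  The solution for a satisfiable formula uses
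no second-stage facility, so the same gap holds when such facilities are
forbidden.
\end{proof}

\appendix

\section{Set cover with bounded sizes and frequencies}
\label{app:setcover}

The construction in this appendix is standard \cite{LY94,Feige98}.  We
record it to verify that both the set sizes and the element frequencies
are bounded.

A label cover instance consists of a bipartite graph $(X,Y,E)$, alphabets
$\Sigma_X$ and $\Sigma_Y$, and a map $\psi_e:\Sigma_X\to\Sigma_Y$ for
each edge.  A labeling satisfies $e=xy$ if $\psi_e$ sends the label of
$x$ to the label of $y$.  We use the following consequence of the PCP
theorem and parallel repetition \cite{Raz98,Feige98}.  For every
$\varepsilon>0$ there is a polynomial-time map from 3-CNF formulas to
biregular label cover instances whose degrees and alphabet sizes depend
only on $\varepsilon$.  A satisfiable formula yields an instance in which
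all edges can be satisfied.  An unsatisfiable formula yields one in which
no labeling satisfies more than an $\varepsilon$ fraction.

We may assume that the graph is regular.  If the two degrees are
$\Delta_X$ and $\Delta_Y$, take $\Delta_X$ copies of each vertex of $X$
and $\Delta_Y$ copies of each vertex of $Y$, and join all copies of
adjacent vertices with the original constraint.  Every degree becomes
$\Delta=\Delta_X\Delta_Y$.  The best satisfiable fraction is unchanged:
labels can be copied in one direction, and in the other each original
vertex can take the label of a random copy.

\begin{proof}[Proof of Lemma~\ref{lem:setcover}]
Take $\varepsilon<1/\Gamma^2$ and $k=|X|+|Y|$.  The elements are the
pairs $(e,T)$ with $e\in E$ and $T\subseteq\Sigma_Y$.  For $x\in X$,
$a\in\Sigma_X$, $y\in Y$, and $c\in\Sigma_Y$, the sets are
\[
 P_{x,a}=\{(e,T):x\in e,\ \psi_e(a)\in T\},\qquad
 P_{y,c}=\{(e,T):y\in e,\ c\notin T\}.
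\]
Each set has at most $\Delta2^{|\Sigma_Y|}$ elements.  Each element lies
in at least one and at most $|\Sigma_X|+|\Sigma_Y|$ sets.  These bounds
depend only on $\Gamma$.  A labeling that satisfies every edge gives a
cover with one set per vertex.

Conversely, take a cover by at most $\Gamma k$ sets, and let $\Lambda_v$
be the set of labels that it uses at vertex $v$.  For an edge $e=xy$, the
element $(e,\Lambda_y)$ lies in none of the chosen sets at $y$.  Hence
some $a\in\Lambda_x$ has $\psi_e(a)\in\Lambda_y$.  If each vertex $v$
independently picks a uniform label from $\Lambda_v$, then $e$ is
satisfied with probability at least
\[
 \frac1{|\Lambda_x||\Lambda_y|}\ge\frac4{(|\Lambda_x|+|\Lambda_y|)^2}.
\]
By regularity, the average of $|\Lambda_x|+|\Lambda_y|$ over the edges is
at most $2\Gamma$.  By convexity, the expected fraction of satisfied
edges is at least $1/\Gamma^2>\varepsilon$.  The formula is therefore
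satisfiable.
\end{proof}

\end{document}
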